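\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\VV{{\mathbb V}}
\def\mc{\mathcal}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Non-linear morphisms of grassmannians and ind-grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an ordinary, orthogonal or symplectic complex grassmannian whose group has rank greater than $4d$. We classify the morphisms of degree $d$ from $X$ into ordinary, Lagrangian and spinor grassmannians of arbitrary size. Each of them is obtained, by passing to a subquotient of the target vector space, from a direct sum of Borel--Weil morphisms and their duals. In particular, it comes from an equivariant morphism.

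As a consequence, we describe the morphisms of all degrees between linear ind-grassmannians.
\end{abstract}

\maketitle

\section*{Introduction}

A morphism into a projective space is a linear projection of the morphism given by a complete linear system. If the source is a grassmannian, the latter morphism is equivariant. When the target is also a grassmannian, no such statement can hold in full generality, since every vector bundle on the source defines a morphism after a twist. It is natural to ask how far equivariance persists in terms of the {\it degree} of $\varphi:X\to Y$, that is, the integer $d$ with $\varphi^*\cO_Y(1)\cong\cO_X(d)$.

Embeddings of degree one are called linear. They were classified by Penkov and Tikhomirov \cite{PTi} for grassmannians of the same type, and by Penkov and Tsanov \cite{PTs} for all types with non-spinor target; see also \cite{Mok}. Penkov and Tsanov deduce from their list that every linear embedding into an ordinary grassmannian is equivariant. In higher degrees the published results known to us concern special sources or small targets. Tango \cite{Tango} studied embeddings of projective spaces into grassmannians of lines. Kwon \cite{Kwon}, who asks for a general classification, showed that embeddings of small codimension between grassmannians of lines are linear. Globally generated bundles with $d\leq5$ on $\PP^n$ are classified in \cite{SU,ACM,ACM2} and the works cited there, and those with $d\le 2$ on the quadric threefold in \cite{BHM}. Anghel, Coand\u a and Manolache \cite{ACM} conjectured an answer on $\PP^n$ for $d<n$.

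Our main result, Theorem \ref{Main}, treats all degrees and all types of sources, with no restriction on the size of the target. Suppose that the group of $X$ has rank greater than $4d$. Then every morphism of degree $d$ from $X$ into an ordinary grassmannian is a {\it reduction} of a direct sum of a constant morphism, Borel--Weil morphisms and their duals. The non-constant summands are uniquely determined. Reduction is the analogue of linear projection for grassmannians. A lower bound on the rank which is linear in $d$ is necessary, although we do not claim that the constant $4$ is optimal. For ind-grassmannians the condition on the rank disappears. For $X=\PP^n$ the theorem amounts to the range $2d\leq n$ of the conjecture in \cite{ACM}; our concern is with the other grassmannians, where bundles of higher rank take part in the answer.

The paper is organized as follows. Section \ref{S1} introduces reductions, states the classification, and derives it from a theorem on resolutions of globally generated bundles. Section \ref{S2} contains our principal tool: if the base ideal of a rational map into a grassmannian has log canonical threshold greater than $2$, then the module of sections of the quotient bundle has projective dimension at most one. In section \ref{S3} we apply this to ordinary grassmannians and to grassmannians of small isotropic subspaces. Large isotropic subspaces require a separate construction, given in section \ref{S4}. Section \ref{S5} deals with isotropic targets, and section \ref{S6} with ind-grassmannians.

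Several ingredients are borrowed. The normalization of a globally generated bundle and the operation $P$ below are taken from \cite{SU,ACM}. The vanishing used in section \ref{S2} is a relative form of the vanishing theorem of Griffiths. Lemma \ref{Ward} follows the idea of the Penrose--Ward transform \cite{Ward}, and the parametrization in section \ref{S4} is a linear version of H\"ormander's generating functions \cite{Hor}.

\section{Basic definitions and the classification}\label{S1}

All varieties are defined over $\CC$. A star denotes a dual or a pullback, and $S^\lambda$ is a Schur functor.

\subsection{Grassmannians and basic morphisms}

Let $V_n$ be a vector space of dimension $n$. As in \cite{PTs}, a {\bf grassmannian} is a variety $G(k,V_n)$, $GO(k,V_n)$ or $GS(k,V_n)$ of arbitrary or isotropic $k$-dimensional subspaces. We exclude $GO(k,V_{2k+2})$, take one connected component for $GO(k,V_{2k})$, and regard $GO(k,V_{2k+1})$ as $GO(k+1,V_{2k+2})$. The Lagrangian and spinor grassmannians $GS(k,V_{2k})$, $GO(k,V_{2k})$ are called {\bf maximal isotropic}. The group $G_X$ is $SL(V_n)$, $Spin(V_n)$ or $Sp(V_n)$, and its rank is denoted by $r$. We write $\cS$ for the tautological subbundle and $\cO_X(1)$ for the ample generator of the Picard group. A bundle $E$ has degree $d$ if $\det E\cong\cO_X(d)$.

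A morphism $\varphi:Z\to G(l,T)$ is the same as an exact sequence of vector bundles
$$0\to M\to T\otimes\cO_Z\to E\to0 .$$
We call $E$ the {\bf quotient bundle} of $\varphi$. Morphisms are considered up to linear isomorphisms of $T$. We can form direct sums $x\mapsto\varphi_1(x)\oplus\varphi_2(x)$ and the dual $\varphi^\perp:x\mapsto\varphi(x)^\perp\subset T^*$.

\begin{definition}
A {\bf basic bundle} on a grassmannian $X$ is a non-trivial, globally generated, irreducible $G_X$-homogeneous bundle $A$. The associated {\bf basic morphisms} are the Borel--Weil morphism
$$\beta_A:\;x\mapsto A_x^*\subset H^0(A)^*$$
and its dual $\beta_A^\perp$.
\end{definition}

By the Borel--Weil theorem, $A\mapsto H^0(A)$ is a bijection between basic bundles and non-trivial irreducible $G_X$-modules. Basic morphisms are $G_X$-equivariant. For a globally generated bundle $B$ we set
$$P(B):=\coker\big(B^*\to H^0(B)^*\otimes\cO\big).$$
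The quotient bundles of $\beta_A$ and $\beta_A^\perp$ are $P(A)$ and $A$.

\begin{example}\label{ExBasic}
The following basic bundles will occur.
\begin{enumerate}
\item[(a)] The bundles $\cO_X(a)$ with $a>0$, and $\cS^*$. They give the Veronese embeddings of $X$ and the tautological embedding $\tau_X:X\to G(k,V_n)$.
\item[(b)] The bundles $S^\lambda\cS^*$, where $\lambda$ is a non-zero partition.
\item[(c)] On an isotropic grassmannian which is not maximal isotropic, the bundles $A(t,\mu)$ of highest weight $(t,\dots,t,\mu)$. Here $\mu$ is a dominant weight of $Spin_{n-2k}$ or $Sp_{n-2k}$, $t>0$, and $t-\mu_1$ is a non-negative integer. The degree is $t$ times the rank, so it is at least $(n-2k)/4$ if $\mu\neq0$. The special linear embeddings $\delta_n,\delta^1_n$ of \cite{PTs} correspond to $t=\frac12$ and rank two.
\end{enumerate}
\end{example}

\subsection{Reductions and completions}

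In this subsection $Z$ is an open subset of a grassmannian whose complement has codimension at least $3$. Restriction to $Z$ does not change $H^0$ and $H^1$ of vector bundles. In particular $H^0(\cO_Z)=\CC$ and $H^1(\cO_Z)=0$. Every vector bundle on $Z$ has a finite-dimensional space of sections.

\begin{definition}
Let $\varphi:Z\to G(l,T)$ be a morphism, and let $K\subset K'\subset T$ satisfy $\varphi(x)\cap K=0$ and $\varphi(x)+K'=T$ for all $x$. The {\bf reduction} of $\varphi$ along $K\subset K'$ is the morphism
$$x\mapsto \big((\varphi(x)\cap K')+K\big)/K\;\subset\;K'/K .$$
We call $\varphi$ {\bf non-degenerate} if the maps $T\to H^0(E)$ and $T^*\to H^0(M^*)$ are injective, and {\bf complete} if they are bijective.
\end{definition}

Reduction preserves the degree. Completeness is equivalent to $H^i(M)=H^i(E^*)=0$ for $i=0,1$. Splitting the flag $\bigcap_x\varphi(x)\subset\sum_x\varphi(x)\subset T$ writes any morphism as the direct sum of a constant morphism and a non-degenerate one, its {\bf non-degenerate part}.

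A vector bundle is a {\bf projection} of a bundle $E'$ if it is the quotient of some $E'\oplus\cO^s$ by a trivial subbundle. This relation is transitive, because $H^1(\cO_Z)=0$.

\begin{lemma}\label{Completion}
Let $\varphi:Z\to G(l,T)$ be non-degenerate.
\begin{enumerate}
\item[(i)] The morphism $\varphi$ is a reduction of a complete morphism $\hat\varphi$, its {\bf completion}, with quotient bundle $\hat E=P(M^*)$. The completion, together with its flag $K\subset K'$, is unique up to a unique isomorphism inducing the identity on $T$.
\item[(ii)] If $E$ is a projection of $E'$ and $H^0(E'^*)=H^1(E'^*)=0$, then $E'\cong\hat E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is a reduction of a complete morphism with space $\hat T$ and quotient bundle $\hat E$. Dualizing $0\to M\to K'\otimes\cO\to\hat E\to0$, we find
$$K'=H^0(M^*)^*,\quad K=\ker(K'\to T),\quad \hat E=P(M^*),\quad \hat T=H^0(\hat E).$$
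This proves uniqueness. Conversely, these formulas define a complete morphism. By non-degeneracy $K'\to T$ is surjective and $K'\to\hat T$ is injective, and the reduction is $\varphi$.

For (ii), write $E=(E'\oplus\cO^s)/\cO^t$. All sections of $E$ lift to $E'\oplus\cO^s$. The preimage $T_1$ of $T$ in $H^0(E'\oplus\cO^s)$ generates $E'\oplus\cO^s$, with kernel $M$. For $T_2:=\ker(T_1\to\CC^s)$ we get $0\to M\to T_2\otimes\cO\to E'\to0$. Dualizing gives $T_2=H^0(M^*)^*$, hence $E'=P(M^*)$.
\end{proof}

\begin{lemma}\label{Split}
Let $A$ and $B$ be direct sums of basic and trivial bundles, with non-trivial parts $A_+$ and $B_+$. If $0\to B^*\stackrel{\partial}{\to}A\to E\to0$ is an exact sequence of vector bundles on $Z$, then $E$ is a projection of $A_+\oplus P(B_+)$.
\end{lemma}

\begin{proof}
The homogeneous bundle $A\otimes B$ is completely reducible, say $\bigoplus A_\nu\otimes C_\nu$ with distinct irreducible bundles $A_\nu$. Any submodule of $H^0(A\otimes B)$ has the form $\bigoplus H^0(A_\nu)\otimes C'_\nu$, and it generates $A\otimes B$ only if $C'_\nu=C_\nu$ for all $\nu$. Hence $H^0(A)\otimes H^0(B)\to H^0(A\otimes B)$ is surjective. In other words, $\partial$ factors through the inclusion $i:B^*\to H^0(B)^*\otimes\cO$. The cokernel of $(\partial,i)$ is therefore isomorphic to $A\oplus P(B)$. It maps onto $E$ with kernel $H^0(B)^*\otimes\cO$. Finally, $P(\cO)=0$.
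\end{proof}

\subsection{The classification}

From now on $d\geq1$. We say that $d$ is {\bf in the stable range} for $X$ if $r>4d$, or if $X=G(k,V_n)$ and $\max\{k,n-k\}\geq2d$. For ordinary grassmannians the first condition implies the second.

\begin{theorem}\label{Resolution} {\rm (Globally generated bundles)}
Let $E$ be a globally generated bundle of any rank on a grassmannian $X$, with degree in the stable range. Then there is an exact sequence
$$0\to B^*\to A\to E\to0,$$
where $A$ and $B$ are direct sums of basic and trivial bundles, and $H^1(A^*)=H^1(B^*)=0$.
\end{theorem}

The proof occupies sections \ref{S2}--\ref{S4}. It yields our main result.

\begin{theorem}\label{Main} {\rm (Morphisms of arbitrary degree)}
Let $d$ be in the stable range for $X$. The completion of any non-degenerate morphism $X\to G(l,T)$ of degree $d$ is a direct sum of basic morphisms, which are unique up to order and isomorphism. In particular, every complete morphism of degree $d$ is $G_X$-equivariant.

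Thus the morphisms of degree $d$ from $X$ into ordinary grassmannians are exactly the reductions of the sums
$$\text{constant}\;\oplus\;\bigoplus_i\beta_{A_i}^\perp\;\oplus\;\bigoplus_j\beta_{B_j},\qquad \sum_i\deg A_i+\sum_j\deg B_j=d .$$
\end{theorem}

\begin{proof}
Theorem \ref{Resolution} and Lemmas \ref{Split} and \ref{Completion} give $\hat E\cong\bigoplus A_i\oplus\bigoplus P(B_j)$ with $A_i,B_j$ basic. A complete morphism is determined by its quotient bundle. Since $H^0(P(B_j))=H^0(B_j)^*$, we obtain $\hat\varphi=\bigoplus\beta_{A_i}^\perp\oplus\bigoplus\beta_{B_j}$. An endomorphism of $H^0(A)^*$ preserving all subspaces $\beta_A(x)$ is scalar, because these subspaces span $H^0(A)^*$ and a basic bundle has only scalar endomorphisms. So basic morphisms are indecomposable, and uniqueness follows from the Krull--Schmidt theorem.
\end{proof}

\begin{rem}
The stable range cannot be enlarged by more than a constant factor. On $\PP^n$, $n\geq2$, let $E$ be the cokernel of $(x_1,\dots,x_n,x_0^2):\cO(1)\to\cO(2)^n\oplus\cO(3)$. Its sections define a complete morphism of degree $2n+2$. The bundle $E$ is not homogeneous, since the annihilator of $\bigoplus_tH^1(E^*(t))$ is the ideal $(x_1,\dots,x_n,x_0^2)$.
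\end{rem}

\section{Rational maps into grassmannians}\label{S2}

\subsection{A criterion for projective dimension one}

The {\bf base ideal} $\fb$ of a rational map from a smooth variety $W$ to $G(l,T)$ is locally generated by its Pl\"ucker coordinates, written without common factor. Let $\pi:\tilde W\to W$ be a log resolution, with $\fb\,\cO_{\tilde W}=\cO(-\sum m_iD_i)$ and relative canonical divisor $K_\pi=\sum k_iD_i$. The log canonical threshold is $\lct(\fb)=\min_i(k_i+1)/m_i$. It does not exceed the codimension of the zero set of $\fb$. We refer to \cite[Chapter 9]{Laz} for its standard properties.

\begin{theorem}\label{Local}
Let $W={\rm Spec}\,R$ be a smooth variety and $\varphi:W\dashrightarrow G(l,T)$ a rational map with base ideal $\fb$. Let $E$ be the quotient bundle on the domain of definition $W^\circ$. If $\lct(\fb)>2$, then the finitely generated $R$-module $\Gamma:=H^0(W^\circ,E)$ has projective dimension at most one.
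\end{theorem}

\begin{proof}
The statement is local, so we assume that $\det E$ is trivial. The complement of $W^\circ$ has codimension at least $3$. Choose a log resolution $\pi$ which is an isomorphism over $W^\circ$, and write $\fb\,\cO_{\tilde W}=\cO(-\Theta)$. On $\tilde W$ our map becomes a morphism, so we have a sequence $0\to\tilde M\to T\otimes\cO\to\tilde E\to0$ with $\det\tilde E=\det\tilde M^*=\cO(-\Theta)$. The hypothesis says that $K_\pi-2\Theta$ is effective.

For every globally generated bundle $\mc G$ of rank $m\geq 1$ on $\tilde W$ we have
$$R^i\pi_*(\mc G\otimes\det\mc G\otimes\cO(K_\pi))=0\quad\text{for } i>0 .$$
Indeed, $\mc G\otimes\det\mc G\otimes\omega_{\tilde W}$ is the derived direct image of $\omega\otimes\cO(m+1)$ from the bundle of one-dimensional quotients of $\mc G$. The line bundle $\cO(m+1)$ is nef over $W$ and big on the generic fibre. Hence the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} applies. The same theorem gives $R\pi_*\cO(K_\pi-\Theta)=R$.

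Consequently the complexes
$$\Gamma_1:=R\pi_*\tilde E(K_\pi-\Theta),\qquad \Gamma_2:=R\pi_*\tilde M^*(K_\pi-\Theta)$$
are modules placed in degree zero. By Grothendieck duality,
$$R\pi_*\tilde M(\Theta)=R\Hom(\Gamma_2,R),\qquad R\pi_*\cO(\Theta)=R .$$
Since $R$ is regular, the first of these is a bounded complex of finitely generated projective modules in degrees $\geq0$. Taking a cone, we represent $R\pi_*\tilde E(\Theta)$ by a bounded complex of such modules
$$C^{-1}\to C^0\to C^1\to\cdots,$$
whose first map is injective. Then $C:=C^0/C^{-1}$ has projective dimension at most one, and
$$\Gamma_0:=\pi_*\tilde E(\Theta)=\ker(C\to C^1).$$
By the codimension bound, $H^0(W^\circ,C^i)=C^i$ and $H^1(W^\circ,C^{-1})=0$. Hence $H^0(W^\circ,C)=C$, and therefore $\Gamma=H^0(W^\circ,\Gamma_0)=\Gamma_0$.

We now use the inclusion $\tilde E(\Theta)\subset\tilde E(K_\pi-\Theta)$. It gives $\Gamma_0\subset\Gamma_1\subset\Gamma$, so these three modules coincide. It also gives a morphism $C^\bullet\to\Gamma_1$ in the derived category. As $C^\bullet$ is a bounded complex of projectives, this morphism is represented by a map of complexes. We obtain a map $C\to\Gamma$ which is the identity on $\Gamma\subset C$. Thus $\Gamma$ is a direct summand of $C$.
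\end{proof}

\begin{rem}
The bound is sharp. The sections of $\Omega_{\PP^3}(2)$ define a rational map on $\CC^4$ with $\lct(\fb)=2$. Here $\Gamma$ is a second syzygy of the residue field at the origin, and has projective dimension two.
\end{rem}

\subsection{Weights of a presentation}

\begin{lemma}\label{Signs}
Let $\CC^\times$ act on a vector space $W$ with non-negative weights, and let $W^\circ$ be an invariant open subset whose complement has codimension $c\geq3$. Let $F_0,F_1$ be $\CC^\times$-modules and
\begin{equation}\label{Pres}
0\to F_1\otimes\cO\stackrel{\partial}{\to}F_0\otimes\cO\to E\to0
\end{equation}
an exact sequence of equivariant vector bundles on $W^\circ$. Assume that the polynomial matrix $\partial$ vanishes at $0$, that $E$ is generated by invariant sections, and that the weight $\delta$ of $\det F_0\otimes\det F_1^*$ satisfies $\delta+1<c$. Then all weights of $F_0$ and of $F_1^*$ are non-negative.
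\end{lemma}

\begin{proof}
An equivariant polynomial matrix cannot lower weights. Let $F_i^+$ and $F_i^-$ be the parts of positive and of negative weight. The block $F_1^+\to F_0^+$ of $\partial$ is then injective at each point of $W^\circ$. Since $H^1(\cO_{W^\circ})=0$, invariant sections of $E$ lift to invariant sections of $F_0\otimes\cO$, and these have no component in $F_0^-$. Hence the block $F_1^-\to F_0^-$ is surjective at each point of $W^\circ$.

Let $E_+$ and $E_-$ be the cokernels on $W^\circ$ of the matrices
\begin{equation}\label{Blocks}
F_1^+\to F_0^+,\qquad (F_0^-)^*\to(F_1^-)^* .
\end{equation}
Let $m_\pm$ be their ranks and $\delta_\pm$ the weights of their determinants, so that $\delta_++\delta_-=\delta$. The surjection $\Lambda^{m_+}F_0^+\otimes\cO\to\det E_+$ shows that $m_+\leq\delta_+$. Likewise $m_-\leq\delta_-$. Thus $m_\pm\leq\delta$.

If one of the matrices (\ref{Blocks}) has a non-zero source, it fails to be injective at $0$. Its degeneracy locus is then non-empty, and so has codimension at most $m_\pm+1<c$. This is impossible, because the locus does not meet $W^\circ$. Hence $F_1^+=F_0^-=0$.
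\end{proof}

For a vector space $Q$, let $\gamma_Q$ be the one-parameter subgroup ${\rm diag}(z,1,\dots,1)$ of $GL(Q)$. A $GL(Q)$-module is polynomial if and only if its $\gamma_Q$-weights are non-negative. The sum of these weights, with multiplicities, will be called its {\bf size}.

\begin{coro}\label{GIT}
Let $W$ be a polynomial $GL(Q)$-module without non-zero invariants, and $W^\circ$ an invariant open subset whose complement has codimension $c$. Let $\varphi:W^\circ\to G(l,T)$ be an invariant morphism with base ideal $\fb$ and $\det E=(\det Q)^\delta\otimes\cO$, $\delta\geq1$. If $\lct(\fb)>2$ and $c>\delta+1$, then $E$ has an equivariant presentation (\ref{Pres}) with $\partial(0)=0$, in which $F_0\oplus F_1^*$ is polynomial of size $\delta$.
\end{coro}

\begin{proof}
The centre of $GL(Q)$ grades $\CC[W]$ positively. The minimal graded free resolution of $H^0(W^\circ,E)$ can be chosen equivariant, and it has length at most one by Theorem \ref{Local}. Apply Lemma \ref{Signs} to $\gamma_Q$.
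\end{proof}

\begin{lemma}\label{Small}
An irreducible polynomial $GL(Q)$-module of size less than $\dim Q-1$ is isomorphic to $Q$ or to a power of $\det Q$.
\end{lemma}

\begin{proof}
We may assume $j:=\dim Q\geq3$. Take a non-constant weight with at least two non-zero entries. We can delete a non-zero entry so that the remaining tuple is non-constant. Hence at least $j-1$ permutations of the weight have a non-zero first entry, and such a weight cannot occur. So the highest weight is constant or equals $(a,0,\dots,0)$. If $a\geq2$, the excluded weight $(a-1,1,0,\dots,0)$ would occur.
\end{proof}

\subsection{Estimates of thresholds}

Let $W\dashrightarrow X\subset G(k,V_n)$ be a rational map from a vector space, with base ideal $\fa$. Let $\varphi:X\to G(l,T)$ be a morphism with $\det E=(\det\cS^*)^e$; thus $e=d/2$ for spinor $X$, and $e=d$ otherwise. The base ideal $\fb$ of the composition satisfies
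\begin{equation}\label{Scale}
\lct(\fb)=\lct(\fa)/e .
\end{equation}
Indeed, on a common log resolution the map to $X$ is a morphism. The two ideals become the pullbacks of $\det\cS^*$ and $\det E$, because both linear systems are free of base points on $X$.

\begin{lemma}\label{Minors}
\begin{enumerate}
\item[(i)] The ideal of maximal minors of a generic $k\times n$ matrix, $k\leq n$, has threshold at least $n-k+1$.
\item[(ii)] Let $s$ be a generic symmetric or skew-symmetric $j\times j$ matrix, and $f$ a generic $j\times N$ matrix, $j\geq N$. Consider the ideal of those minors of $\left(\begin{smallmatrix}s&f\\ f^*&0\end{smallmatrix}\right)$ which contain all rows and columns of $s$. Its threshold is at least $\lfloor N/2\rfloor+1$ in the symmetric case, and at least $\lfloor N/2\rfloor$ in the skew-symmetric case.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is well known, see \cite{Doc}; the following argument covers both parts. The ideals are homogeneous, so their thresholds are attained at the origin. By semicontinuity, replacing generators by their initial terms does not increase the threshold. An ideal generated by $m$ square-free monomials in disjoint sets of variables has threshold $m$.

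Give the variable in position $(a,b)$ the weight $-(a-b)^2$. Consider a minor formed by consecutive rows and consecutive columns, whose diagonal entries are non-zero. By strict convexity, its unique term of largest weight is the diagonal term. In (i) we take the $n-k+1$ minors with consecutive columns.

In (ii), set $u=\lfloor N/2\rfloor$. Index the rows and columns of $s$ by $1,\dots,j$, and use the indices $1-u,\dots,0$ and $j+1,\dots,j+N-u$ for the others. Take the minor with rows $1-i,\dots,j$ and columns $1,\dots,j+i$. Here $0\leq i\leq u$, and $i=0$ is omitted in the skew-symmetric case. Its diagonal consists of distinct variables in positions $(a,a+i)$, and different values of $i$ involve different variables.
\end{proof}

\section{Ordinary grassmannians and small isotropic subspaces}\label{S3}

\subsection{Ordinary grassmannians}

By duality, the next proposition proves Theorem \ref{Resolution} for all ordinary grassmannians.

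\begin{prop}\label{Ordinary}
Let $X=G(k,V_n)$ with $n-k\geq2d$. Then Theorem \ref{Resolution} holds with $A$ and $B$ direct sums of bundles $S^\lambda\cS^*$, where each $\lambda$ is a partition.
\end{prop}

\begin{proof}
Let $\dim Q=k$ and $W=\Hom(Q^*,V_n)$. The set $W^\circ$ of injective maps is a principal $GL(Q)$-bundle over $X$, and $Q$ corresponds to $\cS^*$. Its complement has codimension $n-k+1>d+1$. Compose $W^\circ\to X$ with the morphism given by the sections of $E$. By (\ref{Scale}) and Lemma \ref{Minors}, $\lct(\fb)\geq(n-k+1)/d>2$. The presentation of Corollary \ref{GIT} descends to the required sequence on $X$. The vanishing of $H^1(A^*)$ and $H^1(B^*)$ follows from $H^1(\cO_{W^\circ})=0$.
\end{proof}

Together with Lemma \ref{Small}, this gives a particularly simple list.

\begin{coro}
Let $d+1<k\leq n-k$ and $2d\leq n-k$. Every morphism of degree $d$ from $G(k,V_n)$ into an ordinary grassmannian is a reduction of a direct sum of a constant morphism, copies of the identity, Veronese embeddings, and duals of these.
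\end{coro}

\subsection{Isotropic grassmannians with $k\leq2d$}

In this subsection $X$ is $GO(k,V_n)$ or $GS(k,V_n)$, with $r>4d$ and $k\leq2d$. Thus $r-k\geq2d+1$. Let $\Sigma$ be a connected component of the variety of maximal isotropic subspaces of $V_n$. The incidence variety $I=\{(U,y):U\subset y\}$ has projections $q:I\to X$ and $p:I\to\Sigma$. The fibres of $p$ are the ordinary grassmannians $X_y:=G(k,y)\subset X$. The fibres of $q$ are rational homogeneous, so $Rq_*\cO_I=\cO_X$.

\begin{lemma}\label{Ward}
Let $\mc F$ be a bounded complex of vector bundles on $X$. Suppose that $R\Gamma(X_y,\mc F\otimes\cS^{\otimes m})=0$ for $m=1,2$ and all $y\in\Sigma$. Then the restriction $R\Gamma(X,\mc F)\to R\Gamma(X_y,\mc F)$ is an isomorphism for all $y$.
\end{lemma}

\begin{proof}
On $X_y$, the surjection $p^*\Omega_\Sigma\to\Omega_{I/X}$ is $S^2y\to S^2(y/\cS)$ in the symplectic case, and $\Lambda^2y^\perp\to\Lambda^2(y^\perp/\cS)$ in the orthogonal case. Its kernel is the quotient of $\cS\otimes y^\perp$ by $\Lambda^2\cS$, respectively by $S^2\cS$. Set $\mc H^i:=R^ip_*q^*\mc F$. The hypothesis and base change give
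$$\mc H^i\otimes\Omega_\Sigma\cong R^ip_*(q^*\mc F\otimes\Omega_{I/X}).$$
Differentiation along the fibres of $q$ is a map of complexes $q^*\mc F\to q^*\mc F\otimes\Omega_{I/X}$ satisfying the Leibniz rule. It therefore induces a connection on the coherent sheaf $\mc H^i$.

It follows that $\mc H^i$ is locally free, and trivial on every rational curve. The curvature vanishes along the rational curves on which $T_\Sigma$ is ample, and such curves cover $\Sigma$. Since $\Sigma$ is simply connected, $\mc H^i$ is trivial. The Leray spectral sequence and base change now give $H^i(X,\mc F)=H^0(\Sigma,\mc H^i)=H^i(X_y,\mc F)$.
\end{proof}

\begin{prop}\label{SmallIso}
Theorem \ref{Resolution} holds for $X$, with $A$ and $B$ direct sums of bundles $S^\lambda\cS^*$, where each $\lambda$ is a partition.
\end{prop}

\begin{proof}
Write $A_\lambda=S^\lambda\cS^*$ for any dominant weight $\lambda$ of $GL_k$, and $|\lambda|=\sum\lambda_i$. Proposition \ref{Ordinary} gives a presentation of $E$ on each $X_y$. Restrict it to a linear space $\PP^{r-k}\subset X_y$ on which $\cS^*=\cO(1)\oplus\cO^{k-1}$. The total Chern class of $E$ becomes
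$$\prod(1+a_ih)\Big/\prod(1-b_ih),$$
where the $a_i$ and $b_i$ are the non-zero $\gamma_Q$-weights of $F_0$ and $F_1^*$. The numerator and the denominator are coprime of degree at most $d$, so they are determined by the expansion modulo $h^{2d+1}$. Hence $a=\max\{0,a_i\}$ and $b=\max\{0,b_i\}$ do not depend on $y$, and $a+b\leq d$. Let $\Pi$ be the set of dominant weights with entries in $[-b,a]$. On every $X_y$, the presentation involves only bundles $A_\lambda$ with $\lambda\in\Pi$.

We use the following consequence of Bott's theorem, see \cite{Kap}. On $X_y$, the bundles $A_\lambda$ with entries in a fixed interval of length $r-k$ have no higher Ext groups between them. They have only scalar endomorphisms, and $\Hom(A_\lambda,A_\mu)=0$ unless $\lambda_i\leq\mu_i$ for all $i$. This applies to the interval $[-b,a+2]$.

On $X$, the bundle $A_\nu$ has no higher cohomology if $\nu_k\geq0$. If $-(r-k)\leq\nu_k<0$, it has no cohomology on any $X_y$, hence none on $X$. Thus the $A_\lambda$ with $\lambda\in\Pi$ have no higher Ext groups between them on $X$ either. In particular, $H^1(X,A_\lambda^*)=0$.

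We claim that $E$ lies in the triangulated subcategory of $D^b(X)$ generated by the $A_\lambda$, $\lambda\in\Pi$. Say that a complex $\mc F$ has level $\leq t$ if its restriction to each $X_y$ is generated by those $A_\lambda$, $\lambda\in\Pi$, for which $|\lambda|\leq t$. For such $\mc F$, let $\lambda\in\Pi$ with $|\lambda|=t$. The summands $A_\nu$ of $A_\lambda\otimes(\cS^*)^{\otimes m}$, $m=1,2$, have $|\nu|>t$ and entries in $[-b,a+2]$. So Lemma \ref{Ward} applies to $A_\lambda^*\otimes\mc F$. Consequently the evaluation map
$$\bigoplus_{\lambda\in\Pi,\;|\lambda|=t}R\Hom_X(A_\lambda,\mc F)\otimes A_\lambda\to\mc F$$
restricts to the corresponding evaluation map on each $X_y$, and its cone has level $\leq t-1$. Starting from $E$, after finitely many steps we reach a complex which vanishes on all $X_y$, hence on $X$. This proves the claim.

As the higher Ext groups vanish, $E$ is quasi-isomorphic to a bounded complex of sums of bundles $A_\lambda$, $\lambda\in\Pi$. By cancellation we make this complex minimal, meaning that its differential has no non-zero component between isomorphic summands. Its restriction to $X_y$ is again minimal. This restriction is homotopy equivalent to the minimal two-term presentation of $E$ on $X_y$, and is therefore isomorphic to it. So the complex on $X$ has the same terms.
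\end{proof}

\section{Large isotropic subspaces}\label{S4}

In this section $X$ is $GO(k,V_n)$ or $GS(k,V_n)$, with $r>4d$ and $k>2d$. This is the remaining case of Theorem \ref{Resolution}. Splitting off trivial summands, we assume that $E$ is the quotient bundle of a non-degenerate morphism $\varphi$.

\subsection{A parametrization by a vector space}

Let $D$ be a space of dimension $n-2k$ with a non-degenerate form of the same symmetry as that of $V_n$, and let $H$ be $SO(D)$ or $Sp(D)$. The orthogonal sum $\VV=V_n\oplus D$ has dimension $2N$, where $N=n-k$. Let $\Sigma$ now be the maximal isotropic grassmannian of $\VV$, with tautological bundle $\cL$. Set
$$Z=\{y\in\Sigma:y\cap D=0\},\qquad \rho:Z\to X,\quad y\mapsto y\cap V_n .$$
A point over $U$ is given by the graph of an anti-isometry $U^\perp/U\to D$, so $\rho$ is a principal $H$-bundle. Projection to $V_n$ identifies $\cL$ with $\rho^*\cS^\perp$ on $Z$. If $X$ is maximal isotropic, then $D=0$ and $Z=\Sigma=X$.

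Let $\fc$ be the ideal of maximal minors of $D\otimes\cO_\Sigma\to\cL^*$. On $Z$ the cokernel of this map is $\rho^*\cS^*$, and $\fc$ is the base ideal of $\rho$. At any point $y$ the kernel is $y\cap D$ and the cokernel is $(y\cap V_n)^*$; their dimensions differ by $k$. The tangent space $T_y\Sigma$ is $S^2y^*$ or $\Lambda^2y^*$, and it surjects onto $(y\cap D)^*\otimes(y\cap V_n)^*$. So $\fc$ is locally a smooth pullback of a generic ideal of maximal minors. Hence $\lct(\fc)\geq k+1$, and $\Sigma\setminus Z$ has codimension at least $k+1\geq4$.

Choose a splitting $\VV=L\oplus L^*$ into isotropic subspaces, with $L^*\in\Sigma$. Fix a space $Q$ of dimension $j\geq N+3$ with $j\equiv N\pmod 2$. Let $W$ be the space of pairs
$$f:L\to Q,\qquad s:Q^*\to Q,$$
where $s$ is symmetric if $\VV$ is symplectic, and skew-symmetric if $\VV$ is orthogonal. On the open set $W^\bullet$ where $(f,s):L\oplus Q^*\to Q$ is surjective, define
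$$\psi(f,s)=\{(x,f^*\eta)\;:\;x\in L,\ \eta\in Q^*,\ fx+s\eta=0\}.$$
This is an isotropic subspace of $\VV$, isomorphic to the kernel of $(f,s)$.

Every $y\in\Sigma$ arises in this way. Indeed, let $Q_1$ be the projection of $y$ to $L^*$. Then $y=\{(x,\xi):\xi\in Q_1,\ x|_{Q_1}+s_1\xi=0\}$ for a form $s_1$ on $Q_1$ of the same symmetry as $s$. Write $Q^*=Q_1\oplus Q_0$, let $f^*$ be the projection to $Q_1$, and let $s=s_1\oplus s_0$ with $s_0$ non-degenerate. This is possible also in the skew-symmetric case, where $\dim Q_1\equiv N\pmod2$. We obtain a point $w_y$ with $\psi(w_y)=y$, whose stabilizer in $GL(Q)$ contains the isometry group of $(Q_0,s_0)$. As $W^\bullet$ is connected, $\psi$ is a surjective invariant morphism $W^\bullet\to\Sigma$. We have an exact sequence
\begin{equation}\label{Taut}
0\to Q^*\otimes\cO\xrightarrow{\;\iota=(f^*,s)\;}(L^*\oplus Q)\otimes\cO\to\psi^*\cL^*\to0 .
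\end{equation}
So $\cO_\Sigma(1)$ pulls back to the character $(\det Q)^2$ in the symplectic case, and to $\det Q$ in the orthogonal case. Put $W^\circ=\psi^{-1}(Z)$.

\begin{lemma}\label{Model}
\begin{enumerate}
\item[(i)] Pullback by $\psi$ is a fully faithful functor from vector bundles on $Z$ to $GL(Q)$-equivariant bundles on $W^\circ$.
\item[(ii)] The complement of $W^\circ$ has codimension at least $\min\{N,k+1\}\geq2d+2$.
\item[(iii)] For a general splitting of $\VV$, the base ideal $\fb$ of $\varphi\circ\rho\circ\psi$ satisfies $\lct(\fb)>2$.
\item[(iv)] For $a\geq0$, every equivariant map $g:Q^*\otimes\cO_W\to(\det Q)^a\otimes\cO_W$ factors equivariantly through $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). On the open cell where $Q_1=L^*$, the point $w_y$ can be chosen to depend regularly on $y$. The orbits of these points fill the dense open set where $f^*$ is surjective and $s$ is non-degenerate on $\ker f^*$. So an invariant section of a pullback is the pullback of a rational section. The latter has no poles on $Z$, because $\psi$ is surjective.

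(ii). For fixed $\eta\neq0$ and $(x,\xi)\in\VV$, the equations $f^*\eta=\xi$, $fx+s\eta=0$ define a subset of $W$ of codimension at least $N+j-\epsilon$. Here $\epsilon=0$ for symmetric $s$ and $\epsilon=1$ for skew-symmetric $s$. Take $(x,\xi)=0$ and let $[\eta]$ vary in $\PP(Q^*)$. This shows that $W\setminus W^\bullet$ has codimension at least $N$. Now take $(x,\xi)\neq0$ and let $\eta$ vary in $Q^*$; the value $\eta=0$ gives codimension at least $j$. We see that the condition $(x,\xi)\in\psi(f,s)$ has codimension at least $N-\epsilon$. The isotropic lines in $D$ form a family of dimension $N-k-1-\epsilon$, and the bound follows.

(iii). The base ideal $\fa_0$ of $\psi$ is the ideal of Lemma \ref{Minors}(ii). Let $\fa$ be the base ideal of $\rho\circ\psi$. On a log resolution $\tilde W$ of $\fa_0$, the map $\psi$ is a morphism, and $\fa$ becomes the product of the inverse images of $\fa_0$ and $\fc$. Let $\tilde\Sigma$ be a log resolution of $\fc$. Changing the splitting composes $\psi$ with an element of $G_\Sigma$. For a general element, Kleiman's transversality theorem \cite{Kl} shows that all strata of the normal crossing divisors on $\tilde W$ and $\tilde\Sigma$ are mutually transversal over $\Sigma$. Then $\tilde W\times_\Sigma\tilde\Sigma$ is a log resolution of $\fa$. Each of its divisors has the multiplicity and discrepancy of the divisor on $\tilde W$ or $\tilde\Sigma$ from which it comes. Hence
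$$\lct(\fa)\geq\min\{\lct(\fa_0),k+1\}.$$
In the symplectic case $N\geq r\geq4d+1$. In the orthogonal non-spinor case $N\geq r+2\geq4d+3$. In both cases Lemma \ref{Minors} gives $\lct(\fa)\geq2d+1$, while $e=d$. In the spinor case $\lct(\fa)\geq2d$ and $e=d/2$. It remains to apply (\ref{Scale}).

(iv). Let $q_i$ and $\theta_i$ be dual bases of $Q$ and $Q^*$. For $\theta\in Q^*$, let $v_i$ be the vector field on $W$ defined by $q_i\otimes\theta\in\mathfrak{gl}(Q)$. Regard $g$ as a $Q$-valued polynomial. Equivariance gives $v_i(g)=\theta(g)q_i+a\,\theta(q_i)g$, so
$$\sum_iv_i\big(\theta_i(g)\big)=(j+a)\,\theta(g).$$
The value of $v_i$ at $(f,s)$ is a fixed linear function of $\iota(\theta)=(f^*\theta,s\theta)$. Hence this identity factors $g$ through $\iota$. Since $GL(Q)$ is reductive, the factorization can be made equivariant.
\end{proof}

\subsection{Lagrangian and spinor grassmannians}

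The following proposition holds for every $X$ considered in this section. For maximal isotropic $X$ it is the statement of Theorem \ref{Resolution}, since $\cL$ and the negative line bundles on $\Sigma$ have vanishing $H^0$ and $H^1$.

\begin{prop}\label{MaxIso}
There is an exact sequence of vector bundles on $Z$
$$0\to B^*\oplus\cO^{t'}\to A\oplus(\cL^*)^m\oplus\cO^t\to\rho^*E\to0,$$
where $A$ and $B$ are direct sums of ample line bundles of $\Sigma$.
\end{prop}

\begin{proof}
Choose a general splitting. By Lemma \ref{Model}, Corollary \ref{GIT} applies to $\psi^*\rho^*E$ with $\delta=2e\leq2d$. Since $2d<j-1$, Lemma \ref{Small} gives
$$F_0=A\oplus Q^m\oplus\CC^t,\qquad F_1=B^*\oplus(Q^*)^{m'}\oplus\CC^{t''},$$
where $A$ and $B$ are sums of positive powers of $\det Q$.

For $y\in Z$, the isometry group of $(Q_0,s_0)$ acts trivially on the fibre of $\psi^*\rho^*E$ at $w_y$. Therefore $\partial(w_y)$ is an isomorphism on each non-trivial isotypic component. We use this twice.

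First let $\VV$ be symplectic, so that the isometry group is $O(Q_0)$, and consider its sign character. The block of $\partial$ between the odd powers of $\det Q$ is square and invertible at every $w_y$, $y\in Z$. If this block were non-empty, the square of its determinant would descend to a nowhere vanishing section on $Z$ of an ample line bundle of $\Sigma$. This is impossible. So $A$ and $B$ are pullbacks of sums of ample line bundles. In the orthogonal case this holds automatically.

Next consider the irreducible representation $Q_0$. By Schur's lemma, the entries of the block $(Q^*)^{m'}\to Q^m$ of $\partial$ have the form $c_{ab}s+fu_{ab}f^*$, with $c_{ab}\in\CC$ and $u_{ab}\in\Hom(L^*,L)$. At $w_y$ the map $f^*$ annihilates $Q_0$. Hence $m=m'$ and $(c_{ab})$ is invertible. We may assume that it is the identity matrix.

Add $(L^*)^m$ to both $F_1$ and $F_0$, and replace $\partial$ by $(v,\xi)\mapsto(\partial v,\xi+f^*\eta)$, where $\eta$ is the component of $v$ in $(Q^*)^m$. The cokernel is unchanged. An automorphism of the target removes the terms $fu_{ab}f^*$, after which the block $(Q^*)^m\to(L^*\oplus Q)^m$ is $\iota^{\oplus m}$. By Lemma \ref{Model}(iv), a further automorphism removes the block $(Q^*)^m\to A\oplus\CC^t$. Now divide both terms by $(Q^*)^m$ and use (\ref{Taut}). We obtain the required sequence on $W^\circ$, and it descends to $Z$ by Lemma \ref{Model}(i).
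\end{proof}

\subsection{The remaining isotropic grassmannians}

\begin{prop}\label{LargeIso}
If $D\neq0$, then Theorem \ref{Resolution} holds for $X$, with $A$ and $B$ direct sums of bundles $\cO$, $\cS^*$ and $A(t,\mu)$.
\end{prop}

\begin{proof}
The group $H$ is semisimple and $D$ is an irreducible $H$-module. We first make the presentation on $Z$ equivariant. The completion of $\varphi\circ\rho$ is canonical, so we have an $H$-equivariant sequence
$$0\to K\otimes\cO\to\hat E\to\rho^*E\to0 .$$
By Proposition \ref{MaxIso} and Lemmas \ref{Split} and \ref{Completion}, $\hat E$ is a direct sum of bundles $\cO_\Sigma(a)$, $\cL^*$ and $P(\cO_\Sigma(b))$. Each such bundle $E_i$ has only scalar endomorphisms and is equivariant for the simply connected cover $\tilde H$. In $\Hom(E_i,\hat E)$, the maps which are not split injections form an $\tilde H$-submodule. Choose an invariant complement $C_i$. Then $\bigoplus C_i\otimes E_i\to\hat E$ is an equivariant isomorphism. Thus
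$$\hat E=A\oplus(C\otimes\cL^*)\oplus P(B),$$
where $A=\bigoplus_{a>0}A_a\otimes\cO_\Sigma(a)$ and $B=\bigoplus_{b>0}B_b\otimes\cO_\Sigma(b)$ for some $\tilde H$-modules $A_a,B_b,C$. The actions on $A$, $B$ and $C$ factor through $H$, since the action on $\hat E$ does.

Sections of $P(B)$ lift uniquely to $H^0(B)^*$. So $\rho^*E$ is the cokernel of a map $B^*\oplus K\to A\oplus(C\otimes\cL^*)\oplus H^0(B)^*$; here and below we omit the factors $\otimes\,\cO$. Cancel an invariant complement to the kernel $K_1$ of the linear map $K\to H^0(B)^*$. We obtain an $H$-equivariant exact sequence
\begin{equation}\label{OnZ}
0\to B^*\oplus K_1\to A\oplus(C\otimes\cL^*)\oplus J\to\rho^*E\to0,
\end{equation}
where $J$ is an $H$-module and the block $K_1\to J$ is zero. The block $K_1\to C\otimes\cL^*$ is given by a map of $H$-modules $\kappa:K_1\to C\otimes\VV$.

Next we determine which modules can occur. Let $\gamma:\CC^\times\to H$ have weights $1,0,\dots,0,-1$ on $D$. Choose a new splitting $\VV=L\oplus L^*$ which is $\gamma$-stable and has the vector of weight $1$ in $L^*$. Let $\gamma$ act trivially on $Q$. Then $\gamma$ has non-negative weights on $W$, the map $\psi$ is $\gamma$-equivariant, and $\psi^*\det\cL^*$ has weight $1$ by (\ref{Taut}). Hence $\det\psi^*\rho^*E$ has weight $d$.

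Pull (\ref{OnZ}) back to $W^\circ$ and substitute (\ref{Taut}). The necessary equivariant lifts exist because $H^1(\cO_{W^\circ})=0$; the lift of $K_1\to C\otimes\psi^*\cL^*$ is taken through $\kappa$. We get a presentation of $\psi^*\rho^*E$ by a matrix
$$B^*\oplus K_1\oplus(C\otimes Q^*)\to A\oplus\big(C\otimes(L^*\oplus Q)\big)\oplus J,$$
equivariant for $GL(Q)\times\CC^\times$. Comparing the weights of the centre of $GL(Q)$, we see that the only block which can be non-zero at the origin is the constant block $K_1\to C\otimes L^*$. Cancel its invertible part and apply Lemma \ref{Signs}, as we may by Lemma \ref{Model}(ii). We conclude that the $\gamma$-weights of $A$, $B$, $C\otimes Q$, $J$ and $(\ker\kappa)^*$ are non-negative.

The $\gamma$-weights of an $H$-module sum to zero, and the conjugates of $\gamma$ generate $H$. Hence $C$, $J$ and $\ker\kappa$ are trivial modules. It follows that $K_1$ is the sum of a trivial module and $C'\otimes D$, where $C'\subset C$ and $\kappa$ restricts to the natural inclusion on $C'\otimes D$.

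Now take an irreducible summand of $A_a$ or $B_a$, with highest weight $\mu$. Let $t$ be the $\gamma$-weight of $\psi^*\cO_\Sigma(a)$, which is $a$ in the symplectic case and $a/2$ in the orthogonal case. The lowest $\gamma$-weight of the corresponding summand of $A$ or $B$ is $t-\mu_1$, so $t\geq\mu_1$. This summand descends to an irreducible homogeneous bundle on $X$, namely to $A(t,\mu)$ after a suitable identification of $D$ with a fibre of $\cS^\perp/\cS$. We keep the letters $A,B$ for the descended bundles.

Finally, descend (\ref{OnZ}) to $X$ and divide both terms by the bundle coming from $C'\otimes D$. Recall that $\cL^*$ descends to $V_n/\cS$ and $\cL^*/D$ to $\cS^*$. We obtain
$$0\to B^*\oplus\cO^{u'}\to A'\oplus(V_n/\cS)^{m}\oplus\cO^{u}\to E\to0,$$
where $A'$ contains $A$ with quotient $C'\otimes\cS^*$. The bundle $\cS\otimes A(t,\mu)$ is irreducible of highest weight $(t,\dots,t,t-1,\mu)$. This weight is dominant or has value $-1$ on a simple coroot. By Bott's theorem $H^1(\cS\otimes A(t,\mu))=0$, and likewise $H^1(\cS)=0$. Hence $A'=A\oplus(C'\otimes\cS^*)$, and the map into $(V_n/\cS)^m$ lifts to $V_n^m\otimes\cO$. The result is an exact sequence
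$$0\to B^*\oplus\cS^m\oplus\cO^{u'}\to A\oplus(C'\otimes\cS^*)\oplus\cO^{u+mn}\to E\to0 .$$
Moreover $H^1(X,A^*)=H^1(Z,\rho^*A^*)^H=0$, and the same holds for $B$.
\end{proof}

Propositions \ref{Ordinary}, \ref{SmallIso}, \ref{MaxIso} and \ref{LargeIso} together prove Theorem \ref{Resolution}, and with it Theorem \ref{Main}.

\section{Morphisms into isotropic grassmannians}\label{S5}

A morphism into $GO(l,T)$ is a morphism into $G(l,T)$ together with a non-degenerate element of the kernel of $S^2T^*\to H^0(S^2M^*)$. For $GS(l,T)$ one uses $\Lambda^2$ instead. Theorem \ref{Main} describes the underlying morphism. The form need not be invariant, even in degree one \cite{PTs}. For maximal isotropic targets, however, the form is also inherited from an equivariant morphism.

If $\alpha:X\to G(l,T_1)$ is any morphism, then $\alpha\oplus\alpha^\perp$ takes values in the maximal isotropic subspaces of $T_1\oplus T_1^*$, for the natural form of either symmetry. We call it the {\bf double} of $\alpha$.

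\begin{theorem}\label{Targets}
Let $Y$ be $GS(l,T)$ or $GO(l,T)$ with $\dim T=2l$. Let $\varphi:X\to Y$ be a morphism whose degree as a morphism into $G(l,T)$ is in the stable range. Up to a constant orthogonal summand, $\varphi$ is the reduction of a morphism $\hat\varphi$ along $K\subset K^\perp$, where $K$ is isotropic and $K^\perp/K$ carries the induced form. There are two options:
\begin{enumerate}
\item[(i)] $\hat\varphi$ is the double of a direct sum of basic morphisms;
\item[(ii)] $X$ is maximal isotropic of the same type as $Y$, and $\hat\varphi$ is the orthogonal sum of $\tau_X$ and such a double.
\end{enumerate}
\end{theorem}

\begin{proof}
The subspace $T_0=\bigcap_x\varphi(x)$ is isotropic and $\sum_x\varphi(x)=T_0^\perp$. Splitting off $T_0\oplus T_0^*$, we may assume that $\varphi$ is non-degenerate. The form is an isomorphism $b:\varphi\to\varphi^\perp$ with $b^*=\epsilon b$, $\epsilon=\pm1$. Let $\hat\varphi$ be the completion, with flag $K\subset K'\subset\hat T$. Then $\hat\varphi^\perp$, with the dual flag, is the completion of $\varphi^\perp$. By Lemma \ref{Completion}(i), $b$ lifts uniquely to an isomorphism $\hat b:\hat T\to\hat T^*$ of completions. As $\epsilon\hat b^*$ is another lift, $\hat b^*=\epsilon\hat b$. For the form $\hat b$, the subspaces $\hat\varphi(x)$ are maximal isotropic and $K'=K^\perp$.

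The algebra of endomorphisms of $\hat T$ preserving all $\hat\varphi(x)$ is stable under taking adjoints. By \cite{Taft}, a finite-dimensional complex algebra with involution has a semisimple complement to its radical which is stable under the involution. In such a product of matrix algebras, the identity is a sum of orthogonal primitive idempotents permuted by the involution. By Theorem \ref{Main}, each idempotent cuts out a basic morphism. Two interchanged idempotents give a double. A fixed idempotent gives a basic morphism isomorphic to its dual.

Suppose that $\beta_A\cong\beta_A^\perp$, where $A$ is one of the bundles found in sections \ref{S3} and \ref{S4}. Then $A\cong P(A)$, and so ${\rm ch}_2(A)=0$. This excludes line bundles. It excludes the bundles of section \ref{S3}, which restrict to non-trivial sums of line bundles on a plane. For the bundles of Proposition \ref{LargeIso}, restrict to the space $\PP^k$ of hyperplanes in an isotropic $(k+1)$-dimensional subspace. There $\cS^*=T_{\PP^k}(-1)$, and the Chern roots of $A(t,\mu)$ are rational multiples of the hyperplane class, not all zero. So these bundles are excluded too.

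Hence $X$ is maximal isotropic and $\beta_A=\tau_X$. Since $\tau_X$ has only scalar endomorphisms, the form on this summand is a multiple of the form of $V_n$. Finally, the orthogonal sum of two copies of $\tau_X$ is isometric to the double of $\tau_X$.
\end{proof}

\section{Morphisms of linear ind-grassmannians}\label{S6}

A linear ind-grassmannian is a direct limit of grassmannians under linear embeddings. By \cite[Theorem 2]{PTi}, it has a standard exhaustion ${\bf X}=\lim\limits_{\to}X_i$, in which the embeddings have the form $U\mapsto U\oplus U_i$ for fixed subspaces $U_i$. Let $k_i$ and $n_i$ be the parameters of $X_i$. Up to duality, ${\bf X}$ belongs to one of the three classes below, where the notation is that of \cite{PTi,PTs}. For each class we list the {\bf basic bundles} of ${\bf X}$.
\begin{enumerate}
\item[(A)] The $k_i$ are eventually constant: ${\bf G}(m)$, ${\bf GO}(m,\infty)$, ${\bf GS}(m,\infty)$. The basic bundles are the $S^\lambda\cS^*$ for non-zero partitions $\lambda$.
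\item[(B)] The $X_i$ are isotropic but not maximal isotropic, and $n_i-2k_i$ is eventually constant: ${\bf GO}^\varepsilon(\infty,m)$, ${\bf GS}(\infty,m)$ with $0<m<\infty$. The basic bundles are $\cS^*$ and the $A(t,\mu)$.
\item[(C)] The Sato grassmannian ${\bf G}(\infty)$, the ind-grassmannians ${\bf GO}(\infty,\infty)$ and ${\bf GS}(\infty,\infty)$, and the Lagrangian and spinor ind-grassmannians. The basic bundles are $\cS^*$ and the $\cO(a)$, $a>0$.
\end{enumerate}

Each of these symbols defines a basic bundle $A^{(i)}$ on $X_i$ for large $i$. The restriction of $A^{(i+1)}$ to $X_i$ is the sum of $A^{(i)}$ and a trivial bundle. Restriction of sections is surjective, by the argument in the proof of Lemma \ref{Split}. Hence $\beta_{A^{(i+1)}}$ restricts to the direct sum of $\beta_{A^{(i)}}$ and a constant morphism. In the limit we obtain equivariant morphisms $\beta_A$, $\beta_A^\perp$ from ${\bf X}$ into ordinary ind-grassmannians. A finite direct sum of them will be called a {\bf model}.

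Let $\varphi:{\bf X}\to{\bf Y}$ be a morphism of ind-varieties between linear ind-grassmannians. It maps each $X_i$ into a member of a standard exhaustion of ${\bf Y}$. Composing with tautological embeddings, we obtain morphisms $\varphi_i:X_i\to G(l_i,T_i)$. The restriction of $\varphi_{i+1}$ to $X_i$ is the sum of $\varphi_i$ and a constant morphism. In particular, all $\varphi_i$ have the same degree $d$. The ranks of their subbundles and quotient bundles may both be unbounded.

\begin{theorem}\label{Ind}
For every non-constant morphism $\varphi:{\bf X}\to{\bf Y}$ there is a model $\alpha=\lim\limits_{\to}\alpha_i$, with uniquely determined summands, such that for all large $i$ the non-degenerate part of $\varphi_i$ is a reduction of $\alpha_i$. If ${\bf Y}$ is the Lagrangian or spinor ind-grassmannian, then $\alpha_i$ has one of the two forms of Theorem \ref{Targets}.
\end{theorem}

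\begin{proof}
For large $i$ the degree $d$ is in the stable range for $X_i$. By Theorem \ref{Main}, the completion $\alpha_i$ of the non-degenerate part of $\varphi_i$ is a sum of basic morphisms. The bundles involved are listed in Propositions \ref{Ordinary}, \ref{SmallIso}, \ref{MaxIso} and \ref{LargeIso}, and have degree at most $d$. By Lemma \ref{Small} and the estimate in Example \ref{ExBasic}(c), for large $i$ they are among the basic bundles of ${\bf X}$.

Let $\alpha_i'$ be the sum of basic morphisms of $X_i$ with the same symbols as $\alpha_{i+1}$. It is complete, by the vanishing of $H^1(A^*)$ established in the same propositions. The restrictions of $\alpha_{i+1}$ and $\varphi_{i+1}$ to $X_i$ differ from $\alpha'_i$ and $\varphi_i$ by constant summands. So the quotient bundle of the non-degenerate part of $\varphi_i$ is a projection of the quotient bundle of $\alpha_i'$. Lemma \ref{Completion}(ii) gives $\alpha_i\cong\alpha_i'$, and thus the $\alpha_i$ form a model. Any model is complete on $X_i$ for large $i$, so uniqueness follows from Lemma \ref{Completion}(i) and Theorem \ref{Main}. The last assertion is Theorem \ref{Targets}.
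\end{proof}

\begin{coro}
The model of an endomorphism of degree $d$ of the Sato grassmannian consists of $p$ copies of the identity, $q$ copies of its dual, Veronese embeddings of degrees $a_1,\dots,a_u$, and duals of Veronese embeddings of degrees $b_1,\dots,b_v$, where
$$p+q+\sum a_i+\sum b_j=d .$$
All such data occur.
\end{coro}

\begin{proof}
The first statement is Theorem \ref{Ind} for class (C). For the second, compose the model with a standard extension of its target into ${\bf G}(\infty)$.
\end{proof}

\end{document}
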